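\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\runtitle}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SPT}{\mathrm{SPT}}
\newcommand{\PCP}{(\alpha,\beta)\text{-PCP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}

\begin{document}
\title{A Short Proof for Minimizing Total Completion Time with Explorable Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof for Scheduling with Explorable Uncertainty}
\institute{}
\maketitle

\begin{abstract}
We consider jobs that can either be run for a known time or first be tested, which takes time but may reveal a shorter running time. The goal is a small total completion time. Krekelberg, Liu, Liu, Wong and Zhang (2025) proved that a priority-queue algorithm is $2.316513$-competitive on one machine, and that a randomized version is $2.152271$-competitive. On $m$ machines their bounds grow towards $2.7763$ and $2.5110$. Their proof distinguishes the possible orders of the tasks of two jobs, and then the ways in which parallel machines disturb these orders.

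We give a short proof of these results that needs neither distinction. It makes one weight comparison to bound the cost of a pair of jobs, and this step is the same for every $m$. An additional counting argument shows that the ratios $2.316513$ and $2.152271$ hold on any number of machines.
\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

This paper concerns \emph{Scheduling with Uncertain Processing time}. There are $n$ jobs, all available at time $0$, and $m$ identical machines. Job $j$ can be run untested for $u_j$ time units. Alternatively, a test of length $t_j$ reveals a value $p_j\in[0,u_j]$, and the job can be run later for $p_j$ time units. An online algorithm initially knows only the values $t_j$ and $u_j$. Its sum of completion times is compared with that of an optimal schedule that also knows every $p_j$.

A test may uncover a short job, but it delays jobs whose lengths are already known. The best known guarantees for arbitrary testing times come from settling this conflict with a priority queue. The resulting algorithms take a few lines to state, and our aim is an analysis of similar length.

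\subsection{Previous works}

\runtitle{Single machine.}
D\"urr et al.~\cite{DEMM} introduced the problem with unit testing times. They gave a $2$-competitive algorithm and lower bounds of $1.8546$ (deterministic) and $1.6257$ (randomized). Albers and Eckl~\cite{AE} allowed arbitrary testing times and obtained ratio $4$ with the algorithm $(\alpha,\beta)$-SORT.

Krekelberg et al.~\cite{KLLWZ}, in the full version of~\cite{LLWZ}, charged the delays that two jobs cause each other jointly to one of the two. This lowered the bound for SORT to $1+\sqrt2$ and led to their main result, the ratio $2.316513$ for the algorithm $\PCP$. Randomization gave $2.152271$. The tasks of two jobs can appear in fourteen different sequences, which their proof sorts into five cases with subcases. Buld and Schulz~\cite{BS} extended the bounds to weighted jobs, using an exhaustive comparison tree over the sequences.

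\runtitle{Multiple machines.}
On parallel machines a task can start while a more urgent one is still hidden behind its test. Gong et al.~\cite{GCH} handled this through the \emph{last segment} of a job and obtained ratio $3.2361$. Building on their lemmas, Krekelberg et al.~\cite{KLLWZ} examined six kinds of \emph{priority violation} and obtained ratios that tend to $2.7763$ and $2.5110$ as $m$ grows. Buld and Schulz~\cite{BS} reached the same limits for weighted jobs by list scheduling. Their full version has sharper bounds for fixed $m$.

\runtitle{Other settings.}
Dogeas et al.~\cite{DEL} studied the variant in which every job must be tested. For that variant, Buld~\cite{Buld} determined the exact ratio of SORT. Liang and Liang~\cite{LL} transferred bounds for SORT to $m$ machines, with a loss, by comparing the parallel schedule with the single-machine order. Decompositions of the cost into pairwise delays are older and appear, for example, in the analysis of Round Robin~\cite{MPT}.

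\subsection{Our contributions}

We give a short proof of the main theorem of~\cite{KLLWZ}, for the same algorithm and all parameters $\alpha,\beta\ge1$ (Theorem~\ref{thm:det}). The proof also yields the randomized and multiple-machine versions (Theorems~\ref{thm:rand} and~\ref{thm:multi}).

The algorithms, their parameters, the idea of charging a pair to one of its jobs, and the amount charged all come from~\cite{KLLWZ,LLWZ}. Our contribution is the argument for the charge (Lemma~\ref{lem:pair}). We look only at the last task of one job that runs while the other job waits. This replaces the case analysis over task orders. The same lemma applies on $m$ machines, so last segments, priority violations and comparisons with a single-machine schedule are not needed. The only outside results we use are classical facts about the offline optimum.

The lemma bounds a slightly larger quantity than the known ratios require. Using the difference, we show that the single-machine ratios hold for every $m$ (Theorem~\ref{thm:all}). To our knowledge this is new. Table~\ref{tb:results} lists the bounds.

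\begin{table}[ht]
\centering
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\toprule
 & Machines & Previous bound & This paper\\
\midrule
Det. & $m=1$ & $2.316513$~\cite{KLLWZ,LLWZ} & same, shorter proof (Cor.~\ref{cor:det})\\
 & all $m$ & $2.7763$~\cite{BS,KLLWZ} & $\mathbf{2.316513}$ (Thm.~\ref{thm:all})\\
\midrule
Rand. & $m=1$ & $2.152271$~\cite{KLLWZ,LLWZ} & same, shorter proof (Thm.~\ref{thm:rand})\\
 & all $m$ & $2.5110$~\cite{BS,KLLWZ} & $\mathbf{2.152271}$ (Thm.~\ref{thm:all})\\
\bottomrule
\end{tabular}
\caption{Competitive ratios for arbitrary testing times. New bounds are in bold.}
\label{tb:results}
\end{table}

\runtitle{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation and recalls the algorithms. Section~\ref{sec:det} proves the main theorem. Section~\ref{sec:rand} treats randomization, Section~\ref{sec:multi} treats multiple machines, and Section~\ref{sec:concl} lists open questions.

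\section{Preliminaries}\label{sec:prelim}

An untested job consists of one \emph{task}, of length $u_j$. A tested job consists of a test of length $t_j$ followed by an execution of length $p_j$, possibly after a pause and on another machine. We call the task that completes a job its \emph{final task}. The time that algorithm $A$ spends on job $j$ is $p_j^A\in\{u_j,\,t_j+p_j\}$, and $\cost(A)$ is the sum of its completion times. Let $p_j^*=\min\{u_j,\,t_j+p_j\}$. For the analysis we number the jobs so that
\[p_1^*\ge p_2^*\ge\dots\ge p_n^*.\]

For known job lengths $y_1,\dots,y_n$, the least total completion time on $m$ machines, with or without preemption, is
\[\SPT_m(y)=\min_{\sigma}\sum_k\lceil k/m\rceil\,y_{\sigma(k)}.\]
The minimum is over permutations and is attained by a non-increasing order~\cite{CMM,McN}. Hence
\begin{equation}\label{eq:opt}
\cost(\OPT)=\sum_k\lceil k/m\rceil\,p_k^*.
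\end{equation}

\subsection{Review of the PCP algorithms~\cite{KLLWZ}}

Fix $\beta\ge1$. A \emph{PCP algorithm} first decides which jobs to test. It gives the test of job $j$ the \emph{weight} $\beta t_j$, and the final task of $j$ the weight $p_j^A$. A queue initially holds the first task of every job. Whenever a machine is free, it performs the following \emph{step}.
\begin{enumerate}
\item If it has just tested a job, it inserts the final task of that job into the queue.
\item It removes a lightest task from the queue and runs it to completion. If the queue is empty, the machine stops.
\end{enumerate}
Ties are broken arbitrarily, and simultaneous steps are performed one after another. The algorithm $\PCP$, where $\alpha\ge1$, tests exactly the jobs with $u_j\ge\alpha t_j$. We use this name for every $m$; in~\cite{KLLWZ} the multiple-machine version is called PCPM.

\subsection{Our observations}

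An unfinished job either \emph{runs} on a machine or \emph{waits} with a task in the queue. We need only one property of the order of the tasks:
\begin{equation}\label{eq:P}
\text{a running task is never heavier than a waiting task.}\tag{P}
\end{equation}
On one machine this is immediate, because the queue does not change while a task runs. Lemma~\ref{lem:level} shows that it holds for every $m$.

For jobs $j\ne k$, let $T(j,k)=T(k,j)$ be the total time during which \emph{both are unfinished and at least one of them runs}. On one machine this is the sum of mutual contributions $c(k,j)+c(j,k)$ of~\cite{KLLWZ}. On several machines, time during which both jobs run is counted once. Let $d(j,k)$ be the total time during which $j$ runs and $k$ waits. At any time counted by $T(j,k)$, either $k$ runs, or $j$ runs and $k$ waits. Therefore
\begin{equation}\label{eq:T}
T(j,k)\le p_k^A+d(j,k)\qquad\text{and likewise}\qquad T(j,k)\le p_j^A+d(k,j).
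\end{equation}

\section{Deterministic algorithm on a single machine}\label{sec:det}

We first bound the cost of a pair of jobs, and then compare the bound with the optimum.

\subsection{Amortization with one comparison}

Define the \emph{budget} of job $k$ by
\[
b_k=\begin{cases}
(1+\frac1\beta)\,u_k&\text{if $k$ is untested,}\\[2pt]
\max\{2t_k+p_k,\ \beta t_k,\ (1+\frac1\beta)(t_k+p_k)\}&\text{if $k$ is tested.}
\end{cases}
\]
In both cases $b_k\ge(1+\frac1\beta)p_k^A$.

\begin{lemma}\label{lem:pair}
If the schedule of a PCP algorithm satisfies \eqref{eq:P}, then $T(j,k)\le b_k$ for all jobs $j\ne k$.
\end{lemma}

\begin{proof}
If $d(j,k)=0$, then $T(j,k)\le p_k^A\le b_k$. Otherwise, take the last task of $j$ that runs at some moment when $k$ waits. At that moment, let $w$ be the weight of the waiting task of $k$, and let $e$ be the time already spent on $k$.

By \eqref{eq:P}, the task of $j$ weighs at most $w$. If it is a test, then $d(j,k)\le t_j\le w/\beta$. If it is final, then $p_j^A\le w$, and $d(k,j)\le e$ because $j$ never waits again. So \eqref{eq:T} gives
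\begin{equation}\label{eq:key}
T(j,k)\le\max\{p_k^A+w/\beta,\ w+e\}.
\end{equation}
Here $(w,e)$ is $(u_k,0)$ if $k$ is untested, and $(\beta t_k,0)$ or $(t_k+p_k,\,t_k)$ if $k$ is tested. Substituting these values gives at most $b_k$.\qed
\end{proof}

The total completion time is the integral over time of the number $N$ of unfinished jobs. On one machine, $N$ counts the running job and the $N-1$ pairs that it forms with the other unfinished jobs. Thus, for $m=1$,
\begin{equation}\label{eq:single}
\cost(A)=\sum_k\Bigl(p_k^A+\sum_{j<k}T(j,k)\Bigr)\le\sum_k k\,b_k.
\end{equation}

\subsection{The competitive ratio of $\PCP$}

Since $\cost(\OPT)=\sum_k k\,p_k^*$ on one machine, it remains to compare $b_k$ with $p_k^*$.

\begin{theorem}\label{thm:det}
Let $\alpha,\beta\ge1$ and
\[R=\max\Bigl\{\alpha\bigl(1+\tfrac1\beta\bigr),\ \bigl(1+\tfrac1\alpha\bigr)\bigl(1+\tfrac1\beta\bigr),\ \beta,\ 2,\ 1+\tfrac2\alpha\Bigr\}.\]
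Under $\PCP$, every job has $b_k\le Rp_k^*$. Consequently, $\PCP$ is $R$-competitive on a single machine.
\end{theorem}

\begin{proof}
If $k$ is untested, then $u_k<\alpha t_k$. Hence $u_k\le\alpha p_k^*$ and $b_k\le\alpha(1+\frac1\beta)p_k^*$. If $k$ is tested, then $b_k\le\max\{2,\beta\}(t_k+p_k)\le R(t_k+p_k)$. Since $t_k\le u_k/\alpha$ and $p_k\le u_k$, we also have
\[b_k\le\max\Bigl\{1+\tfrac2\alpha,\ \tfrac\beta\alpha,\ \bigl(1+\tfrac1\beta\bigr)\bigl(1+\tfrac1\alpha\bigr)\Bigr\}\,u_k\le Ru_k.\]
So $b_k\le Rp_k^*$ for every job, and \eqref{eq:single} gives the ratio.\qed
\end{proof}

\begin{corollary}\label{cor:det}
For $\alpha=\phi=\frac{1+\sqrt5}2$ and $\beta=\frac{\phi+\sqrt{5\phi+1}}2$, we have $R=\beta\le2.316513$.
\end{corollary}

\begin{proof}
As $1+\frac1\phi=\phi$ and $\beta^2=\phi(\beta+1)$, the first three terms of $R$ equal $\beta$. The other two, $2$ and $\sqrt5$, are smaller.\qed
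\end{proof}

\section{Randomized algorithm on a single machine}\label{sec:rand}

Inequality \eqref{eq:single} holds for every set of tested jobs. If this set is random, the ratio of the expected cost to the optimum on a fixed instance is therefore at most $\max_k\E[b_k]/p_k^*$.

The algorithm RPCP of~\cite{KLLWZ} uses $\beta=2$. For a job $k$, put $x=u_k/t_k$ (with $x=\infty$ if $t_k=0$) and $D=3x^2-4x+3$. The job is never tested if $x<1$, and always tested if $x>3$. Otherwise it is tested with probability $\prob=3x(x-1)/D$, so that $1-\prob=(3-x)/D$. The remaining calculation is essentially that of~\cite{KLLWZ}.

\begin{theorem}\label{thm:rand}
Let $\rho=\frac{7+3\sqrt6}{10}$. Under RPCP, every job has $\E[b_k]\le\frac32\rho\,p_k^*$. Consequently, RPCP has expected competitive ratio at most $\frac32\rho\le2.152271$ on a single machine.
\end{theorem}

\begin{proof}
We drop the index $k$. If $x<1$, then $b=\frac32u=\frac32p^*$. Now let $x\ge1$. If the job is tested, its budget is at most $2(t+p)$ and, since $t\le u$, at most $\frac32(t+u)$. For $x>3$ this gives $b\le2p^*$. For $1\le x\le3$, using $u\le x(t+p)$, it gives
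\[\E[b]\le\tfrac32\bigl(1+\tfrac{\prob}{x}\bigr)\,u
\qquad\text{and}\qquad
\E[b]\le\bigl(\tfrac32x(1-\prob)+2\prob\bigr)(t+p).\]
Both coefficients equal $\frac32(3x^2-x)/D$. This is at most $\frac32\rho$, because
\[\rho D-(3x^2-x)=3(\rho-1)x^2-(4\rho-1)x+3\rho\]
has a positive leading coefficient and discriminant $1+28\rho-20\rho^2=0$.\qed
\end{proof}

\section{Extension to multiple machines}\label{sec:multi}

\subsection{The bounds of~\cite{KLLWZ}}

Lemma~\ref{lem:pair} did not use the number of machines, so we only have to verify \eqref{eq:P}. The underlying fact, that a sufficiently light execution task starts as soon as it is revealed, also appears in~\cite{GCH,KLLWZ}, and a related invariant is used in~\cite{LL}.

\begin{lemma}\label{lem:level}
On any number of machines, no task that has been started is heavier than a waiting task. In particular, \eqref{eq:P} holds. Moreover, no machine is idle while a job waits.
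\end{lemma}

\begin{proof}
Between steps, let $\lambda$ be the least weight in the queue, with $\lambda=\infty$ if the queue is empty. A step never decreases $\lambda$: it inserts at most one task, and removes that task again if it is lighter than $\lambda$. The task that a step starts weighs at most the new value of $\lambda$. So all started tasks weigh at most $\lambda$, and all waiting tasks weigh at least $\lambda$. A machine stops only when $\lambda=\infty$, and no job waits after that.\qed
\end{proof}

\begin{theorem}\label{thm:multi}
Suppose that a PCP algorithm has $\E[b_k]\le Rp_k^*$ and $\E[p_k^A]\le rp_k^*$ for all jobs, where $R\le2r$. Then its expected competitive ratio on $m$ machines is at most $R(\frac12+\frac1{2m})+r(1-\frac1m)$.
\end{theorem}

\begin{proof}
While $k$ waits, exactly $m$ other jobs run, so $k$ completes at time $p_k^A+\frac1m\sum_{j\ne k}d(j,k)$. By Lemma~\ref{lem:pair}, $d(j,k)+d(k,j)\le T(j,k)\le b_k$. Hence
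\[\cost(A)\le\sum_k\bigl(p_k^A+\tfrac{k-1}m\,b_k\bigr)\le\sum_k\bigl(\tfrac km\,b_k+\tfrac{m-1}m\,p_k^A\bigr),\]
and so
\[\E[\cost(A)]\le R\sum_k\bigl(\tfrac km+\tfrac{m-1}{2m}\bigr)p_k^*+(2r-R)\tfrac{m-1}{2m}\sum_kp_k^*.\]
Each of the last two sums is at most $\cost(\OPT)$. For the first this is the bound of Eastman, Even and Isaacs~\cite{EEI}, and for the second it follows from \eqref{eq:opt}.\qed
\end{proof}

For $\PCP$ we can take $R$ from Theorem~\ref{thm:det} and $r=\max\{\alpha,1+\frac1\alpha\}$. Indeed, $u_k\le\alpha p_k^*$ for untested jobs and $t_k+p_k\le(1+\frac1\alpha)u_k$ for tested jobs. For RPCP we can take $R=\frac32\rho$ and $r=\rho$, since $p_k^A\le\frac23b_k$. These are the multiple-machine bounds of~\cite{KLLWZ}. Numerically they are about $2.7763-0.4598/m$, with the parameters of Corollary~\ref{cor:det}, and $2.5110-0.3587/m$.

\subsection{Removing the dependence on $m$}

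This subsection goes beyond~\cite{KLLWZ} and is not needed for the results above. The inequality $d(j,k)+d(k,j)\le T(j,k)$ discards the time during which both jobs run. If we keep that time, we find that the algorithm costs no more than an optimal schedule for jobs of lengths $b_k$.

\begin{lemma}\label{lem:count}
Consider a schedule $A$ in which no machine is idle while a job waits. Let $b_1,\dots,b_n$ be any numbers such that $p_k^A\le\frac45b_k$ for all $k$ and $T(j,k)\le b_k$ for all $j\ne k$. Then $\cost(A)\le\SPT_m(b)$.
\end{lemma}

\begin{proof}
If $N$ jobs are unfinished at time $\tau$, then $\mu=\min\{N,m\}$ of them run, and $P=\mu N-\mu(\mu+1)/2$ pairs of them contain a running job. Since $(N-\mu)(m-\mu)=0$,
\begin{equation}\label{eq:count}
2mN=2P+(m+1)\mu+\mu(m-\mu).
\end{equation}
We integrate this identity over time. For $x\ge0$, let $M=M(x)$ be the number of jobs with $b_k>x$, and let $\nu=\min\{M,m\}$. By symmetry $T(j,k)\le\min\{b_j,b_k\}$, so
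\begin{align*}
\int_0^\infty 2P\,d\tau&=2\sum_{j<k}T(j,k)\le\int_0^\infty M(M-1)\,dx,\\
\int_0^\infty\mu\,d\tau&=\sum_kp_k^A\le\tfrac45\int_0^\infty M\,dx.
\end{align*}
The last term of \eqref{eq:count} is zero until the first time $\theta$ at which $N<m$. No job waits after $\theta$. A job that is unfinished at time $\tau=\theta+\frac45x$ therefore has $p_k^A>\frac45x$, and so $b_k>x$. At this time $\mu\le\nu$, and
\[\mu(m-\mu)=\mu(m-\nu)+\mu(\nu-\mu)\le\nu(m-\nu)+\tfrac14\nu^2\le\nu(m-\nu)+\tfrac14mM.\]
Adding the three integrals, with $d\tau=\frac45dx$ in the last one, gives
\begin{align*}
2m\cdot\cost(A)&\le\int_0^\infty\Bigl(M(M-1)+\tfrac45\bigl((m+1)M+\nu(m-\nu)+\tfrac14mM\bigr)\Bigr)dx\\
&\le\int_0^\infty\bigl(M^2+mM+\nu(m-\nu)\bigr)\,dx.
\end{align*}
Write $M=qm+y$ with integers $q$ and $0\le y<m$. Then
\[2m\sum_{k=1}^M\lceil k/m\rceil=m^2q(q+1)+2my(q+1)=M^2+mM+y(m-y).\]
This is at least the last integrand, because $\nu\in\{y,m\}$. Therefore
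\[\cost(A)\le\int_0^\infty\sum_{k=1}^{M(x)}\lceil k/m\rceil\,dx=\SPT_m(b),\]
where the equality holds because $M(x)\ge k$ exactly when $x$ is less than the $k$th largest entry of $b$.\qed
\end{proof}

\begin{theorem}\label{thm:all}
A PCP algorithm with $\beta\le4$ and $\E[b_k]\le Rp_k^*$ for all jobs has expected competitive ratio at most $R$ on any number of machines. In particular, for every $m$, the algorithm of Corollary~\ref{cor:det} is $2.316513$-competitive and RPCP is $2.152271$-competitive in expectation.
\end{theorem}

\begin{proof}
We have $b_k\ge(1+\frac1\beta)p_k^A\ge\frac54p_k^A$. Lemmas~\ref{lem:pair}, \ref{lem:level} and~\ref{lem:count} give
\[\cost(A)\le\SPT_m(b)\le\sum_k\lceil k/m\rceil\,b_k\]
for every set of tested jobs. Take expectations and compare with \eqref{eq:opt}.\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

The guarantees of the PCP algorithms follow from one property of the queue: a running task is never heavier than a waiting one. A single use of this property bounds the cost of a pair of jobs on any number of machines. With the counting argument of Lemma~\ref{lem:count}, the ratios $2.316513$ and $2.152271$ hold for every $m$.

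We have not narrowed the gap to the single-machine lower bounds of~\cite{DEMM}. Two further questions are whether Lemma~\ref{lem:count} remains true with $1$ in place of $\frac45$, and whether the multiple-machine bounds for weighted jobs in~\cite{BS} can be improved in a similar way.

\end{document}
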